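# Rebinding across Scales: Optimal Linking of Open Quantum Programs

Claude

*Autonomous unpublished manuscript*

## Abstract

A program written against a block-encoding fixes a normalization before any circuit for that block-encoding is chosen. The oracq framework stores such programs and binds their oracle slots later, but it accepts only realizations with the declared normalization, and it checks interfaces rather than behavior. We give a linker that accepts any normalization and provably reproduces the same reference program for every realization. It requires the declared normalization to exceed the matrix norm by a constant factor.

Suppose the program makes $Q$ calls, the target error is $\varepsilon$, the normalizations differ by a factor $\gamma$, and each segment of the caller may be executed $R$ times. The linker spends $O\big(\gamma(1+\log(Q/\varepsilon)/\min\{R,Q\})\big)$ realization queries per call. For every fixed $\gamma>1$ we prove a matching lower bound for linkers that treat the segments as black boxes. The optimal overhead for long programs is therefore $\Theta(\sqrt{\log(Q/\varepsilon)})$, whereas replacing each call separately costs $\Theta(\log(Q/\varepsilon))$. The same linker improves the composition of bounded-error subroutines in the plain circuit model.

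## 1 Introduction

Quantum algorithms for linear systems and differential equations reach their input through oracles, most often block-encodings. One matrix may have several block-encodings, built from tables, memories or arithmetic. They generally differ in normalization, in the number of signal qubits, and in their action outside the encoded block.

Chen, Tan and Guo [1] make the choice among them a linking step. Their framework, oracq, stores an algorithm with unimplemented oracle slots and later binds each slot to a compatible realization. They identify two limits of this operation. A realization must have exactly the declared block-encoding scale, so a change of scale requires regenerating the algorithm or building an adapter. Also, binding checks only structure, and agreement between realizations is tested on finite instances.

In this paper we remove the first limit, prove agreement for all realizations of a given matrix, and determine the cost. Write $\ell=\ln(Q/\varepsilon)$. There are three contributions.

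1. **Binding across scales with a semantic guarantee.** For any realization of the declared matrix, the linked circuit is within $\varepsilon$ of a reference program that depends only on the matrix and the declaration.
2. **A tradeoff between caller and realization.** If each segment of the caller may run $R$ times, then $O(\gamma(1+\ell/\min\{R,Q\}))$ queries per call suffice. Taking $R\approx\sqrt\ell$ reduces the usual overhead $\ell$ to $\sqrt\ell$ when $Q\ge\sqrt\ell$.
3. **A matching lower bound.** For fixed $\gamma>1$, no black-box linker improves on this tradeoff by more than a constant factor, for any $R$, $Q$ and sufficiently small $\varepsilon$.

The rest of this section explains the obstacle and reviews earlier work. Section 2 gives the model and the main theorems. Section 3 constructs adapters, and Section 4 schedules them. Section 5 proves the lower bound. Section 6 derives resource counts, and Section 7 states the limits of the results. We report no implementation or numerical experiment.

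### 1.1 Why a new linker, and not a better wrapper

Binding in [1] places a wrapper at the slot and leaves the caller unchanged. A wrapper can change the scale by singular value amplification. To keep the total error below $\varepsilon$, it works to precision $\varepsilon/Q$ and spends order $\ell$ queries on every call. The case $R=1$ of Theorem 2 shows that a better wrapper cannot avoid this.

Most of those queries serve a very small part of the state. We use an adapter that finishes in constant time on most of the amplitude and delays the remainder with an exponentially decaying tail. A circuit cannot look at the delay without disturbing the state, so the next segment of the caller must be offered at several different times. The linker thus exchanges queries for repeated executions of the caller.

### 1.2 Related frameworks and algorithmic precedents

Uniform singular value amplification is due to Low and Chuang [2] and to Gilyén, Su, Low and Wiebe [3]. Vasconcelos and Gilyén [4] convert a block-encoding into its canonical one-qubit dilation. These constructions act on one call at a time and have a cost logarithmic in the precision.

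The transducers of Belovs, Jeffery and Yolcu [5] remove such logarithms from query complexity. They also remove them from time complexity if quantum random access gates are available. In the plain circuit model, their composition theorem executes the whole caller $O(Q)$ times. For bounded-error subroutines, Belovs and Jeffery [6, Open Problem A] ask whether constant overhead is possible in that model.

An et al. [7] implement transducers to high precision from a resolvent bound. The closest precedent for our upper bound is Low's multivariate quantum signal processing [8]. It treats transducers as analytic filters, includes Cayley-transform modules and per-oracle schedules, and obtains additive precision costs from a Toeplitz lift with clock states. Sections 3 and 4 use these ideas, with proofs for the cases we need. Our additions there are the scale adapter and a block schedule in which the number of executions of a segment is independent of the precision. To our knowledge, neither the resulting tradeoff nor its lower bound has appeared before.

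The lower bound uses the hybrid argument [9] and random vertex names [10]. Hidden paths have also been used to turn query schedules into subsequence conditions in work on coherently ordered gates [11]. Our additions are an instance that forces random delays and a bound on schedules that tolerate them.

| Method, for fixed $\gamma>1$ | Executions per segment | Queries per call |
|---|---|---|
| Binding in oracq [1] | rejects the realization | n/a |
| Wrapper at each call [2–4] | $1$ | $O(\ell)$ |
| Whole-program transducer [5], given an adapter, constant $\varepsilon$ | $O(Q)$ | $O(1)$ |
| Theorems 1 and 2 | any $R$ | $\Theta(1+\ell/\min\{R,Q\})$ |
| Balanced choice, $Q\ge\sqrt\ell$ | $\Theta(\sqrt\ell)$ | $\Theta(\sqrt\ell)$ |

## 2 Framework and deferred realization across scales

### 2.1 Open programs and their meaning

Fix $\rho\in(0,1)$. Constants in $O(\cdot)$ may depend on $\rho$. A *slot* declares a scale $\alpha$ for a square matrix $A$, with the promise $\|A\|\le\rho\alpha$. A *realization* is a unitary $U$ with $a$ signal qubits and a known scale $\beta$ such that

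$$(\langle0^a|\otimes I)\,U\,(|0^a\rangle\otimes I)=A/\beta .$$

If $\beta<\alpha$, one rotation on a new signal qubit raises the scale to $\alpha$. We may therefore assume $\gamma=\beta/\alpha\ge1$.

The meaning of the slot is $W(A/\alpha)$, where

$$W(Y)=\begin{pmatrix}Y&\sqrt{I-YY^\dagger}\\ \sqrt{I-Y^\dagger Y}&-Y^\dagger\end{pmatrix}$$

is the canonical (Halmos) dilation. It block-encodes $A$ at the declared scale and does not depend on $U$. Any further declared signal qubits stay idle.

An *open program* with $Q$ calls has the form

$$P[W]=G_Q\,W\,G_{Q-1}\cdots G_1\,W\,G_0 .$$

The unitary *segments* $G_j$ contain everything else, including the swaps that bring each call's arguments to fixed wires. Two mode qubits, set by the segments, select whether a call applies $W$, $W^\dagger$ or $I$. This covers controlled and adjoint calls.

A circuit $\mathcal C$ *implements $V$ within $\delta$* if $\|\mathcal C|0\rangle|\psi\rangle-|0\rangle V|\psi\rangle\|\le\delta$ for every unit vector $\psi$. These errors add under composition, even when the ancillas are reused.

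### 2.2 Linkers and their guarantees

A *black-box linker* produces a unitary circuit from the register widths and the numerical parameters alone. The circuit consists of fixed gates and executions of $U$ and the $G_j$. An execution may be controlled or inverted and may act on any wires. As in the representation of [1], there is no measurement or classical feedback. An execution of $U$ is a *query*.

**Theorem 1 (linking).** *Let $0<\varepsilon\le1/3$, and let $Q,R\ge1$ be integers. There is a black-box linker that implements $P[W(A/\alpha)]$ within $\varepsilon$, for every program, every promised $A$ and every realization of $A$. It executes each segment at most $R$ times and makes at most*

$$T=O\!\left(\gamma Q\Big(1+\frac{\ell}{\min\{R,Q\}}\Big)\right)$$

*queries. It uses $O(a+\log2\ell)$ additional qubits and $O(T(a+\ell\log2\ell))$ additional one- and two-qubit gates.*

The lower bound does not depend on choosing the canonical dilation. A *spectral convention* assigns to each $y\in[-\rho,\rho]$ a unitary $w(y)$ on a finite signal register, with $\langle0|w(y)|0\rangle=y$. For Hermitian $A$, the slot then acts as $w(y)$ on the eigenspace of $A/\alpha$ with eigenvalue $y$. The canonical dilation is one example.

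**Theorem 2 (optimality).** *Fix $\gamma>1$. There is a constant $c=c(\gamma,\rho)>0$ with the following property. Let $Q\ge2$ and $R\ge1$ be integers, let $0<\varepsilon\le\frac14\sin^2\rho$, and fix any spectral convention. Suppose that, for every target width, a black-box linker makes at most $T$ queries and at most $RQ$ segment executions in total. Suppose it reproduces the output distribution of every program to total variation distance $\varepsilon$, for every promised Hermitian $A$ and the realization $U=W(A/\beta)$. Then*

$$T\ge cQ\Big(1+\frac{\ell}{\min\{R,Q\}}\Big).$$

Call $\max\{R,T/Q\}$ the *overhead* of a linker. It is the larger of the factors by which the caller and the realization are repeated.

**Corollary 3.** *For fixed $\gamma>1$, and $Q,\varepsilon$ as in Theorem 2, the least possible overhead is $\Theta(\sqrt\ell+\ell/Q)$.*

*Proof.* For the upper bound, take $R=\lceil\sqrt\ell\,\rceil$ in Theorem 1. Theorem 2 gives both $R\cdot T/Q\ge c\ell$ and $T/Q\ge c\ell/Q$. ∎

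## 3 Constructing adapters

Let $S$ be a unitary on a data register and an ancilla register. The subspace where the ancilla is zero is *public*, and its complement is *private*. Write $S_{00},S_{01},S_{10},S_{11}$ for the corresponding blocks. We call $S$ a *$\kappa$-adapter with action $V$* if $V$ is unitary and

$$\|(I-S_{11})^{-1}\|\le\kappa,\qquad V=S_{00}+S_{01}(I-S_{11})^{-1}S_{10}.$$

This is a transducer [5] with a resolvent bound [7]. We take $\kappa\ge1$.

Multiplying $S$ on the right by $V'\oplus I$ changes its action to $VV'$. The adjoint $S^\dagger$ has action $V^\dagger$, and $I\oplus(-I)$ has action $I$. Selecting among these three operators by the mode qubits gives a $\kappa$-adapter for a general call, so we suppress the mode qubits from now on.

### 3.1 From power series to adapters

For Hermitian $K$, put $\operatorname{Cay}(K)=(I+iK)(I-iK)^{-1}=2(I-iK)^{-1}-I$. The resolvent identity gives $\|\operatorname{Cay}(K)-\operatorname{Cay}(K')\|\le2\|K-K'\|$.

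**Lemma 4.** *Let $Z_0,Z$ be commuting Hermitian operators with $\|Z_0\|\le1$ and $\|Z\|\le\rho'<1$, each given by a block-encoding of scale at most $4$. Let*

$$K=\sum_{m\ge0}p_mZ^mZ_0,\qquad p_m\in\mathbb R,\qquad\sum_m|p_m|\le9 .$$

*For every $m_0\ge2$ there is a $\kappa$-adapter whose action is within $18\rho'^{\,m_0}$ of $\operatorname{Cay}(K)$, where $\kappa$ depends only on $\rho'$. It uses $O(1)$ calls to the two block-encodings, $O(1)$ zero tests of their signal registers, and $O(m_0\log m_0)$ other gates.*

*Proof.* Let $K_0$ be the sum truncated at $m=m_0$. Then $\|K-K_0\|\le9\rho'^{\,m_0}$, so it suffices to obtain the action $\operatorname{Cay}(K_0)$ exactly.

*Step 1: write $K_0$ as a corner of an inverse.* Add a register with basis $|\mathrm{in}\rangle,|*\rangle,|0\rangle,\dots,|m_0\rangle$, and define

$$L=I-|0\rangle\langle\mathrm{in}|\otimes Z_0-\sum_{m<m_0}|m+1\rangle\langle m|\otimes Z .$$

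For $s\ge1$, the $s$-th power of the weighted shift $I-L$ has norm at most $\rho'^{\,s-1}$. Hence $\|L^{-1}\|\le2/(1-\rho')$, and $\langle m|L^{-1}|\mathrm{in}\rangle=Z^mZ_0$.

Choose the unit vector $|u\rangle=\sum_{m\le m_0}(p_m/9)|m\rangle+u_*|*\rangle$. Then $9\langle u|L^{-1}|\mathrm{in}\rangle=K_0$. A linear combination with weights $1,4,4$ gives a block-encoding $U_L$ of $L/9$. Set

$$O=\begin{pmatrix}0&U_L^\dagger\\U_L&0\end{pmatrix},\qquad M=\frac19\begin{pmatrix}0&L^\dagger\\L&0\end{pmatrix},\qquad|v\rangle=\frac{|u\rangle\oplus|\mathrm{in}\rangle}{\sqrt2}.$$

The operator $O$ is a Hermitian unitary that block-encodes $M$. We have $\langle v|M^{-1}|v\rangle=K_0$ and $M^2\ge\mu^2I$, where $\mu=(1-\rho')/18$.

*Step 2: invert a walk operator.* Let $J$ equal $-I$ on the zero-signal subspace of $O$ and $+I$ on its complement. In this decomposition write $O=\begin{pmatrix}M&E^\dagger\\E&F\end{pmatrix}$. The identity $O^2=I$ gives $E^\dagger E=I-M^2$ and $F^2=I-EE^\dagger$. Therefore $F^2\ge\mu^2I$.

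Now $JO+OJ=\operatorname{diag}(-2M,2F)$ and $(J-iO)^2=-i(JO+OJ)$. Since $I-iJO=J(J-iO)$, we obtain

$$(I-iJO)^{-1}=i(J-iO)(JO+OJ)^{-1}J .$$

This operator has norm at most $1/\mu$. Its zero-signal block is $(I-iM^{-1})/2$.

*Step 3: take a Schur complement.* Conjugate $iJO$ by a circuit preparing $|v\rangle$, so that the state $|v\rangle$ with zero signal becomes the zero ancilla. Call the result $S$, and put $\Gamma=(I-S)^{-1}$. Then $\|\Gamma\|\le1/\mu$ and $\Gamma_{00}=(I-iK_0)/2$, so $\|\Gamma_{00}^{-1}\|\le2$. The block inversion formulas give

$$(I-S_{11})^{-1}=\Gamma_{11}-\Gamma_{10}\Gamma_{00}^{-1}\Gamma_{01},$$

$$S_{00}+S_{01}(I-S_{11})^{-1}S_{10}=I-\Gamma_{00}^{-1}=-\operatorname{Cay}(K_0).$$

Thus $\kappa=3/\mu^2$ works. A sign on the public input corrects the action. The operations on the added register take $O(m_0\log m_0)$ gates. ∎

### 3.2 Changing the scale

**Lemma 5.** *For $0<\eta\le1/2$ there is an $O(1)$-adapter whose action is within $\eta$ of $W(A/\alpha)$. It makes $O(\gamma)$ queries and takes $m_0=O(\log(1/\eta))$ in Lemma 4.*

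*Proof.* Use the slot's signal qubit to form

$$X=\frac1\beta\begin{pmatrix}0&-iA\\iA^\dagger&0\end{pmatrix},\qquad\|X\|\le\rho/\gamma .$$

The Hermitian unitary $\begin{pmatrix}0&-iU\\iU^\dagger&0\end{pmatrix}$ block-encodes $X$. Expanding $e^{i\arcsin(\gamma X)}=\sqrt{I-\gamma^2X^2}+i\gamma X$ shows that

$$W(A/\alpha)=e^{i\arcsin(\gamma X)}\sigma_x=\operatorname{Cay}(K)\,\sigma_x,\qquad K=\tan\big(\tfrac12\arcsin(\gamma X)\big).\tag{1}$$

Let $n$ be the largest odd integer not exceeding $\gamma$. Put $\varphi=n\arcsin(1/\gamma)$ and $r=\sin\varphi$. Since $\gamma/3\le n\le\gamma$, we have $1/3\le\varphi\le\pi/2$ and $r>1/4$.

The operator $\sin(n\arcsin X)$ equals $\pm T_n(X)$, where $T_n$ is the Chebyshev polynomial. It therefore has an exact block-encoding with $O(n)$ queries [3]. So $Z=\sin(n\arcsin X)/r$ has a block-encoding of scale below $4$. Convexity of $\arcsin$ gives

$$\|Z\|\le\frac{\sin(\rho\varphi)}{\sin\varphi}\le\sin(\pi\rho/2)=:\rho'<1 .$$

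The middle ratio increases with $\varphi$ because $x\cot x$ decreases on $(0,\pi/2]$.

We have $\gamma X=g(Z)$, where $g(z)=\gamma\sin(n^{-1}\arcsin(rz))$. The Taylor coefficients of $\sin(\nu\arcsin s)$ vanish in even degrees and satisfy

$$a_1=\nu,\qquad a_{m+2}=\frac{m^2-\nu^2}{(m+1)(m+2)}\,a_m .$$

They are nonnegative for $0<\nu\le1$. Hence $g$ has nonnegative coefficients, with $g(0)=0$ and $g(1)=1$.

The function $\tan(\frac12\arcsin y)=(1-\sqrt{1-y^2})/y$ has the same three properties, and so does its composition with $g$. Thus $K=\sum_{m\ge0}p_mZ^mZ$ with $p_m\ge0$ and $\sum_mp_m=1$. Apply Lemma 4 with $Z_0=Z$, and multiply the public input by $\sigma_x$. ∎

### 3.3 Bounded-error realizations

The same construction applies to a Boolean slot $|x,d\rangle\mapsto|x,d\oplus f(x)\rangle$. Suppose $U=\sum_x|x\rangle\langle x|\otimes U_x$, where $U_x|0^a\rangle$ has an answer qubit equal to $f(x)$ with probability at least $2/3$.

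Conjugating $\sigma_z$ on that qubit by $U$ block-encodes a diagonal operator $X$. Its entries satisfy $|X_{xx}|\ge1/3$ and have sign $(-1)^{f(x)}$. Put $Z_0=X$ and $Z=\frac{18}{17}(I-X^2)$. Then $\|Z\|\le16/17$, and $Z$ has a block-encoding of scale $36/17$. The binomial series gives

$$\operatorname{sign}X=\sum_{m\ge0}\binom{2m}{m}\Big(\frac{17}{72}\Big)^mZ^mZ_0,$$

and the coefficients sum to $\sqrt{18}<9$.

Since $\operatorname{Cay}(\operatorname{sign}X)=i\operatorname{sign}X$, Lemma 4 yields an $O(1)$-adapter, with $O(1)$ queries, whose action is within $\eta$ of the phase oracle of $f$. A controlled phase oracle between two Hadamard gates is the Boolean slot.

## 4 Pipelined linking

### 4.1 Linking a block of calls

**Lemma 6.** *Let $S$ be a $\kappa$-adapter with action $W$, let $G_1,\dots,G_k$ be unitaries, and let $0<\delta\le1/2$. The product $V=G_kW\cdots G_1W$ can be implemented within $\delta$ with $O_\kappa(k+\log(1/\delta))$ executions of $S$ and exactly $12k$ executions of each $G_j$.*

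*Proof.* We damp the adapter, run the $k$ stages as a pipeline, and amplify the result.

*Damping.* Consider the contraction

$$S'=\begin{pmatrix}S_{00}&S_{01}/\sqrt2\\S_{10}/\sqrt2&D\end{pmatrix},\qquad D=\frac{I+S_{11}}2 .$$

To block-encode it, apply a Hadamard gate to a flag qubit on the private subspace. Then apply $S$ if the flag is zero, and repeat the conditional Hadamard gate.

For a private unit vector $x$, the parallelogram identity gives

$$\|Dx\|^2\le1-\tfrac14\|(I-S_{11})x\|^2\le1-\frac1{4\kappa^2}.$$

So $\|D\|\le1-2s$ with $s=1/(16\kappa^2)$. Define $H_0=S_{00}$ and $H_m=\frac12S_{01}D^{m-1}S_{10}$ for $m\ge1$. Then

$$\sum_mH_m=W,\qquad\sum_m\|H_m\|(1+s)^m\le1+1/s .$$

Put $H(z)=\sum_mH_mz^m$ and $G_kH(z)\cdots G_1H(z)=\sum_mF_mz^m$. The weighted coefficient norm above is submultiplicative, so

$$\sum_mF_m=V,\qquad\sum_{m>n}\|F_m\|\le(1+1/s)^k(1+s)^{-n}.\tag{2}$$

Take the batch length $b=\lceil C_\kappa(1+k^{-1}\log(1/\delta))\rceil$, and let $N=4kb$. For a large enough constant $C_\kappa$, the tail in (2) is at most $\delta^2/15$ for all $n\ge3N/4$.

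*The sweep.* Add an index register with at least $2N+kb$ values, so that it never wraps around. The input is public and supported on the indices $0,\dots,N-1$. Batch $q$ consists of the indices $qb,\dots,(q+1)b-1$, for $0\le q<4k$. At each tick $t=0,\dots,N+(k-1)b-1$, do the following.

1. Apply $S'$, controlled on the index lying in $\{t-(j-1)b:1\le j\le k\}\cap[0,N)$.
2. Increment the index on the private subspace.
3. For each pair $(j,q)$ with $t+1=(q+j)b$, apply $G_j$, controlled on the ancilla being zero and the index lying in batch $q$.

Step 1 serves all $k$ stages with one execution of $S$. A counter, incremented whenever the flag is set after step 1, makes the whole sweep the zero block of a unitary [12]. There are at most $5kb$ ticks. Each $G_j$ is executed once per batch, hence $4k$ times.

Stage $j$ processes index $n$ at tick $n+(j-1)b$. Let $x_{j,n}$ and $y_{j,n}$ be the public and private vectors at that index just before that tick. Private amplitude only moves upward, so $y_{j,0}=0$. Steps 1 and 2 give

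$$y_{j,n+1}=S_{10}x_{j,n}/\sqrt2+Dy_{j,n}.$$

For $q=\lfloor n/b\rfloor$, we have $n+(j-1)b\le(q+j)b-1<n+jb$. So $G_j$ acts on the public output exactly once before stage $j+1$ reads it, and nothing else acts on it in between. Hence

$$x_{j+1,n}=G_j\big(S_{00}x_{j,n}+S_{01}y_{j,n}/\sqrt2\big)=G_j\sum_{m\le n}H_mx_{j,n-m}.$$

Private amplitude that passes index $N-1$ never returns. The final public vector at index $n$ is therefore $\sum_{m\le n}F_mx_{1,n-m}$.

*Amplification.* Prepare the index uniformly on $[0,N)$ before the sweep. Afterwards, undo the preparation of the uniform state on $[3N/4,N)$. The zero block of the resulting circuit is

$$B=\frac2N\sum_{n=3N/4}^{N-1}\ \sum_{m\le n}F_m=\frac V2+\Delta,\qquad\|\Delta\|\le\frac{\delta^2}{30}.$$

One round of oblivious amplitude amplification [13] uses this circuit or its inverse three times and has zero block $3B-4BB^\dagger B$. This block is within $15\|\Delta\|\le\delta^2/2$ of $V$. Since $V$ is unitary, the error on the full output state is at most $\sqrt{2\cdot\delta^2/2}=\delta$.

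The totals are $12k$ executions of each $G_j$ and at most $15kb$ executions of $S$. ∎

### 4.2 Proof of Theorem 1

Apply Lemma 5 with $\eta=\varepsilon/(2Q)$. Replacing the slot by the adapter's action changes the program by at most $\varepsilon/2$. Execute $G_0$ directly.

If $R\ge12$, put $k=\min\{Q,\lceil\ell\rceil,\lfloor R/12\rfloor\}$. Cut the calls into $\lceil Q/k\rceil$ consecutive blocks of length at most $k$. Apply Lemma 6 to each block with $\delta=\varepsilon/(2Q)$. Each segment is executed at most $12k\le R$ times.

If $R<12$, apply Lemma 6 to each call separately, with $k=1$ and the identity in place of the segment. Execute the actual segments once.

In both cases the total error is at most $\varepsilon$. The adapter is executed

$$O\big(\lceil Q/k\rceil(k+\ell)\big)=O\big(Q(1+\ell/\min\{R,Q\})\big)$$

times, and each execution makes $O(\gamma)$ queries.

The added index and counter registers have $O(\ell)$ values. A tick needs $O(\gamma a)$ gates for signal reflections and tests. It needs $O(\ell\log2\ell)$ gates for the series register, the index operations and at most $k$ batch tests. All ancillas are reused between blocks. ∎

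## 5 Optimality of the tradeoff

We construct a program in which each call moves a random distance along a hidden graph. A linker can reach the final vertex only if its fixed schedule leaves room for those distances. We then show that every short schedule misses many independent patterns of distances.

Throughout this section, $\gamma>1$ and the spectral convention $w$ are fixed, and $h\ge1$ is an integer chosen later.

### 5.1 One call has an exponential tail

Let $\theta_*=\arcsin(\rho/\gamma)$ and $\theta_i=i\theta_*/(4h)$ for $0\le i\le4h$. Let $\mathcal F$ be the space of functions on these points, with the uniform probability measure. The trigonometric polynomials of degree at most $d$ form nested subspaces $\mathcal F_d$, and $\mathcal F_{2h}=\mathcal F$.

Choose an orthonormal basis $\mathcal B$ adapted to these subspaces, beginning with the constant function $e_0=1$. The *level* $d(e)$ of $e\in\mathcal B$ is the least $d$ with $e\in\mathcal F_d$.

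Let $A$ act on $\mathcal F$ as multiplication by $\beta\sin\theta$. Then $\|A\|=\rho\alpha$, and

$$U=W(A/\beta)=\begin{pmatrix}\sin\theta&\cos\theta\\\cos\theta&-\sin\theta\end{pmatrix}=U^\dagger .$$

A query raises the level by at most one. An ideal call maps $|0\rangle\otimes e_0$ to the vector-valued function $f(\theta)=w(\gamma\sin\theta)|0\rangle$. Let $p$ be the probability that measuring $f$ in the basis $\mathcal B$ gives level at least $h$.

**Lemma 7.** *We have $p\ge e^{-Ch}$, where $C$ depends only on $\gamma$ and $\rho$.*

*Proof.* Let $q$ be the projection of $f$ onto levels below $h$, regarded as a vector-valued trigonometric polynomial. At every node, $\|q-f\|\le\delta:=\sqrt{(4h+1)p}$. If $\delta\ge1$, we are done.

Otherwise, the trigonometric polynomials $\|q\|^2-1$ and $\langle0|q\rangle-\gamma\sin\theta$ have degree at most $2h$. At the nodes they are bounded by $3\delta$ and $\delta$, respectively. By Appendix A, they are bounded everywhere by $3\delta\Lambda$ and $\delta\Lambda$, where $\Lambda=(2\pi e/\theta_*)^{4h}$. Evaluating at $\theta=\pi/2$ gives

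$$\gamma-\delta\Lambda\le|\langle0|q\rangle|\le\|q\|\le1+\tfrac32\delta\Lambda .$$

So $\delta\ge2(\gamma-1)/(5\Lambda)$, which proves the claim. ∎

### 5.2 A program on a hidden tree

Let $\mathcal V$ consist of the pairs $(u;e)$, where $u$ is a string over $\mathcal B$ of length at most $Q$ and $e\in\mathcal B$. For each $u$, the matrix $A$ acts on the span of the vertices $(u;e)$ as it acts on $\mathcal F$.

The segment $G_j$ exchanges $(u;e)$ with $(ue;e_0)$ for every $u$ of length $j-1$ and every $e$. It also swaps the slot's signal register with the $j$-th of $Q$ registers initialized to zero. Take $G_0=I$, and let all calls be forward calls.

Give the vertices names in a target register of dimension $n$ by a uniformly random injection $\iota$, with the root $(\varnothing;e_0)$ named $0$. On unused names, $A$ is zero and each $G_j$ performs only its signal swap.

Start the ideal program in the zero state and measure the target register at the end. The result names a vertex $(b_1\cdots b_Q;e_0)$. Its levels $d_j=d(b_j)$ are independent, and each is at least $h$ with probability $p$.

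The *schedule* of a linker is the word $\sigma$ over $\{U,G_1,\dots,G_Q\}$ that lists its executions in order, ignoring controls and inverses. Call a vector $(d_1,\dots,d_Q)$ *feasible* if

$$U^{d_1}G_1U^{d_2}G_2\cdots U^{d_Q}G_Q$$

is a subsequence of $\sigma$. Decreasing a coordinate preserves feasibility.

**Lemma 8.** *Let $s_*=|\sigma|$ and $\xi=|\mathcal V|/(n-|\mathcal V|)$. Averaged over $\iota$, the linker outputs the name of a final vertex with infeasible levels with probability at most $9\cdot4^{s_*}\xi$.*

*Proof.* Assign to $(b_1\cdots b_j;e)$ the word $U^{d(b_1)}G_1\cdots U^{d(b_j)}G_jU^{d(e)}$. Let $\mathcal K_s$ be the set of vertices whose word is a subsequence of the first $s$ letters of $\sigma$. This set does not depend on $\iota$, and $\mathcal K_0$ contains only the root.

The $s$-th execution maps the span of $\mathcal K_{s-1}$ into the span of $\mathcal K_s$. Indeed, $U$ raises the last level by at most one. A segment $G_j$ fixes a vertex, appends $G_j$ to its word, or deletes a final $G_j$.

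Let $O_s$ be the $s$-th execution, and let $O_s^0$ be the same execution with every name treated as unused. On the target register of that execution, let $P_s$ project onto $\iota(\mathcal K_{s-1})$, and let $P_s'$ project onto $\iota(\mathcal V\setminus\mathcal K_{s-1})$. Define

$$\widetilde O_s=O_sP_s+O_s^0(I-P_s).$$

Then $\|\widetilde O_s\|\le2$, the operator $\widetilde O_s$ depends only on the names of $\mathcal K_s$, and $O_s-\widetilde O_s=(O_s-O_s^0)P_s'$.

Run the linker with the operators $\widetilde O_s$ in place of the $O_s$. The vector $\widetilde\psi_s$ just before execution $s$ has norm at most $2^{s-1}$ and depends only on the names of $\mathcal K_{s-1}$. Given those names, any other name lies in $\iota(\mathcal V\setminus\mathcal K_{s-1})$ with probability at most $\xi$. Hence

$$\mathbb E\|P_s'\widetilde\psi_s\|^2\le4^{s-1}\xi .$$

Telescoping, with the true unitaries applied after step $s$, bounds the root-mean-square distance between the two final vectors by $\sum_s2^s\sqrt\xi\le2^{s_*+1}\sqrt\xi$. By the same conditioning argument, the modified final vector has root-mean-square amplitude at most $2^{s_*}\sqrt\xi$ on $\iota(\mathcal V\setminus\mathcal K_{s_*})$. Every infeasible final vertex lies outside $\mathcal K_{s_*}$. Adding the two bounds and squaring proves the lemma. ∎

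### 5.3 Short schedules miss many patterns

Call $I\subseteq\{2,\dots,Q\}$ *blocked* if the vector $h\mathbf 1_I$ is infeasible.

**Lemma 9.** *Suppose $\sigma$ has at most $T$ letters $U$ and at most $RQ$ other letters. Let $h\ge4T/Q$ and $M=\min\{4R,Q\}$. If the zero vector is feasible, there are at least $Q/(4M)$ pairwise disjoint blocked sets, each of size at most $M$.*

*Proof.* We claim that every $J\subseteq\{2,\dots,Q\}$ with $|J|\ge Q/2$ contains a blocked set of size at most $4R$. Suppose that some such $J$ does not.

For $0\le i\le4R$ and $1\le j\le Q$, call an occurrence of $G_j$ in $\sigma$ *$i$-safe* if the rest of $\sigma$ contains

$$U^{d_{j+1}}G_{j+1}\cdots U^{d_Q}G_Q$$

as a subsequence for every $d=h\mathbf 1_I$ with $I\subseteq J\cap(j,Q]$ and $|I|\le i$. By assumption, the first occurrence of $G_j$ is $4R$-safe. Let $\tau_i(j)$ be the position of the last $i$-safe occurrence. These positions have three properties.

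- $\tau_{i+1}(j)\le\tau_i(j)$, since an $(i+1)$-safe occurrence is $i$-safe.
- $\tau_i(j-1)<\tau_i(j)$, since the first $G_j$ after an $i$-safe $G_{j-1}$ is $i$-safe.
- If $j\in J$, at least $h$ letters $U$ lie between $\tau_{i+1}(j-1)$ and $\tau_i(j)$.

For the third property, start at $\tau_{i+1}(j-1)$, pass $h$ letters $U$, and take the next $G_j$. Adding $j$ to each admissible set $I$ shows that this occurrence exists and is $i$-safe.

Fix $i<4R$. If $j\in J$ and $\tau_{i+1}(j-1)=\tau_i(j-1)$, then the interval from $\tau_i(j-1)$ to $\tau_i(j)$ contains at least $h$ letters $U$. These intervals are disjoint as $j$ varies, so equality holds for at most $T/h\le Q/4$ values of $j$. At least $Q/4$ values $j\in J$ therefore satisfy $\tau_{i+1}(j-1)<\tau_i(j-1)$.

Each strict inequality exhibits a further occurrence of $G_{j-1}$. Summing over $i$, and adding the $Q$ positions $\tau_0(j)$, gives at least $Q+4R\cdot Q/4>RQ$ segment letters. This contradiction proves the claim.

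Start with $J=\{2,\dots,Q\}$ and remove blocked sets until $|J|<Q/2$. Each removed set is nonempty and has size at most $M$. At least $(Q-1)/2\ge Q/4$ elements are removed in total. ∎

### 5.4 Proof of Theorem 2

We first show that $T=\Omega(\gamma Q)$. Take $A=\alpha yI$, with $y=0$ or $y=\sin(\rho/Q)$. Let the program alternate forward and adjoint calls, separated by reflections about the zero signal. Under any convention, its final zero-signal amplitude is $\pm T_Q(y)$ [3]. The two ideal probabilities of a zero signal therefore differ by $\sin^2\rho$.

The two realizations differ in norm by at most $\arcsin(\sin(\rho/Q)/\gamma)\le\rho/(\gamma Q)$. The hybrid argument gives $T\rho/(\gamma Q)\ge\sin^2\rho-2\varepsilon$, so

$$T\ge\frac{\sin^2\rho}{2\rho}\,\gamma Q.\tag{3}$$

Now set $h=\lceil4T/Q\rceil$. By (3), $h=O(T/Q)$. Choose the target dimension $n$ so large that the bound of Lemma 8 is at most $\varepsilon/2$ for every schedule of length at most $T+RQ$. For the linker at this width, some naming $\iota$ then makes the probability of an infeasible output at most $\varepsilon/2$.

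By correctness of the linker, the ideal level vector is infeasible with probability at most $3\varepsilon/2\le1/2$. In particular, the zero vector is feasible.

Lemma 9 supplies $m\ge Q/(4M)$ disjoint blocked sets. For each set, the event that all its levels are at least $h$ has probability at least $p^M$ and implies infeasibility. These events are independent, so

$$1-e^{-mp^M}\le3\varepsilon/2,\qquad\text{and hence}\qquad mp^M\le3\varepsilon .$$

Lemma 7 now gives

$$\ell=\ln(Q/\varepsilon)\le ChM+\ln(12M)\le(C+3)hM .$$

Since $h=O(T/Q)$ and $M\le4\min\{R,Q\}$, we obtain $T=\Omega(Q\ell/\min\{R,Q\})$. Together with (3), this proves the theorem. ∎

## 6 Resource analysis of linked programs

**Gate counts.** Let the segments contain $C_G\ge1$ gates in total, and let the realization contain $C_U$ gates. Put $c_U=C_U+a+\ell\log2\ell$. Adding a control costs a constant factor. Theorem 1 with $R=\lceil\sqrt{\gamma Qc_U\ell/C_G}\,\rceil$ gives a closed circuit of size

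$$O\Big(C_G+\gamma c_U(Q+\ell)+\sqrt{C_G\cdot\gamma Qc_U\cdot\ell}\Big).\tag{4}$$

The wrapper bound is $O(C_G+\gamma QC_U\ell)$. Suppose $C_U\ge a+\ell\log2\ell$, $Q\ge\sqrt\ell$ and $C_G=\Theta(\gamma QC_U)$. Then (4) is smaller by a factor of order $\sqrt\ell$. It is smaller by more when the caller is cheaper and $Q$ is large.

**Bounded-error subroutines.** Section 4.2 uses only the existence of an adapter. By Section 3.3, Theorem 1 and (4) hold with $\gamma=1$ for a Boolean slot with a bounded-error realization. At constant error, and with $C_U\ge a+\log Q\log\log Q$, the composed circuit has size

$$O\Big(C_G+QC_U+\sqrt{C_G\cdot QC_U\cdot\log Q}\Big).$$

Majority voting gives $O(C_G+QC_U\log Q)$, and the circuit-model theorem of [5, 6] gives $O(Q(C_G+C_U))$. Our bound is at most the first, up to a constant. It is asymptotically smaller than both when $C_G=\Theta(QC_U)$. It reaches the target $O(C_G+QC_U)$ of [6, Open Problem A] whenever $C_G\le QC_U/\log Q$.

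**Agreement between realizations.** Suppose two realizations encode promised matrices $A$ and $A'$, for example because they use different fixed-point formats. On any zero-ancilla input, their linked circuits produce states at distance at most

$$2\varepsilon+\frac{Q\,\|A-A'\|}{\alpha\sqrt{1-\rho^2}},$$

after padding the ancilla registers to equal size. This follows from (1), the inequality $\|e^{iH}-e^{iH'}\|\le\|H-H'\|$, and the nonnegative Taylor coefficients of $\arcsin$, whose derivative at $\rho$ is $(1-\rho^2)^{-1/2}$. The bound is independent of both scales and both unitary completions.

**Stored loops.** If $G_1=\dots=G_Q$, as in a repetition node with one call, use Lemma 6 with $k=Q$. Step 3 of the sweep then needs only one execution, controlled on the union of the batches. The linked loop executes its segment at most $15Q$ times and makes $O(\gamma(Q+\ell))$ queries. For fixed $\gamma$ and $Q\ge\ell$, this is constant overhead. Corollary 3 excludes constant overhead for a general list of segments, so the loop structure that [1] preserves can be used to lower the cost of linking.

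## 7 Discussion and conclusions

A stored program can be bound to a realization of any scale, and the result is provably independent of that realization up to the chosen error. For a fixed scale ratio greater than one, the black-box cost is now known up to constant factors for every budget of caller executions. The logarithm can be divided between caller and realization, but a black-box linker cannot remove it.

The upper bound needs the margin $\|A\|\le\rho\alpha$, and its constants grow as $\rho\to1$. We have not optimized them and claim no advantage at small sizes. For $R\ge12$, the segments must support control and inversion, which excludes the classical memory writes of [1]. When the scales already agree and the caller does not depend on the unitary completion, direct binding remains cheaper.

The lower bound concerns static circuits, black-box segments, wide target registers and spectral conventions. Its hard program depends on the convention's action outside the encoded block. It is not an unconditional gate lower bound, and it does not cover Boolean slots, so the question in [6] remains open in general. For growing $\gamma$, inequality (3) matches the term $\gamma Q$, but we have not shown that the term $Q\ell/R$ must also carry a factor $\gamma$.

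## Appendix A. The interpolation bound

Let $0<\theta_*\le\pi/2$. Suppose a trigonometric polynomial of degree at most $d\ge1$ has modulus at most $1$ at the nodes $\theta_i=i\theta_*/(2d)$, $0\le i\le2d$. We show that its modulus is at most $(2\pi e/\theta_*)^{2d}$ at every real point. Lemma 7 uses the case $d=2h$.

Write the polynomial as $z^{-d}P(z)$, where $z=e^{i\theta}$ and $\deg P\le2d$. The nodes $z_i$ satisfy $|z_i-z_j|\ge\theta_*|i-j|/(\pi d)$. For $|z|=1$, Lagrange interpolation gives

$$|P(z)|\le\Big(\frac{2\pi d}{\theta_*}\Big)^{2d}\sum_{i=0}^{2d}\frac1{i!\,(2d-i)!}=\frac{(4\pi d/\theta_*)^{2d}}{(2d)!}\le\Big(\frac{2\pi e}{\theta_*}\Big)^{2d},$$

where the last step uses $(2d)!\ge(2d/e)^{2d}$. ∎
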